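\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\zm}{z_{\mathrm{max}}}
\newcommand{\eps}{\varepsilon}

\title[Quasinormal modes for Schwarzschild--AdS black holes]
{Quasinormal modes for Schwarzschild--AdS black holes:
an elementary proof of exponential convergence to the real axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gannot's theorem that, at large angular momentum
$\ell$, a massive scalar field on a Schwarzschild--AdS black hole has
quasinormal modes within $\exp(-\ell/C)$ of the real axis, in one-to-one
correspondence with quasimodes. Two sign computations for the radial equation
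and the argument principle replace the black box theory of resonances. We also
recover the asymptotic expansion of the real parts, and obtain its first
nonvanishing correction in every dimension.
\end{abstract}

\maketitle

\section{Introduction}
\label{int}

The quasinormal modes, or \emph{resonances}, of a black hole are the poles of
the meromorphically continued Green function of the stationary wave equation.
For Schwarzschild--AdS black holes, WKB calculations \cite{FL}, \cite{DHMS}
predicted that some of them approach the real axis exponentially fast as the
angular momentum grows. This was proved by Gannot \cite{Ga1}.

His proof constructs approximate solutions (quasimodes) and passes to
resonances by the theory of Tang--Zworski \cite{TZ} and Stefanov \cite{St}.
That step rests on the black box formalism, an a priori exponential bound on the
continued resolvent, and the semiclassical maximum principle. The converse
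step is taken from Nakamura--Stefanov--Zworski \cite{NSZ}. The purpose of this
note is to prove the same theorem without any of these tools.

Let $d\geq3$ and $\mu>0$. In units of the curvature radius, the
$(d+1)$-dimensional Schwarzschild--AdS metric is
\[
g=-f\,dt^2+f^{-1}dr^2+r^2d\Omega_{d-1}^2,\qquad f(r)=r^2+1-\mu r^{2-d},
\]
for $r$ greater than the positive root $r_+$ of $f$. We consider the equation
$(\Box_g-m^2)\Psi=0$ above the Breitenlohner--Freedman bound, so that
$m^2=\nu^2-d^2/4$ with $\nu>0$, and impose the Dirichlet condition at conformal
infinity. At angular momentum $\ell$ and frequency $\omega$ it reduces to
$(P-\omega^2)u=0$, where $P$ is a self-adjoint Schr\"odinger operator on
$L^2(0,\infty)$ (Sections \ref{sect:reduction} and \ref{sect:selfadjoint}).

A \emph{quasimode} is a pair $(u,\omega^\sharp)$ with $\omega^\sharp$ real and
$u$ in the domain of $P$, smooth on $(0,\infty)$ and zero outside a bounded
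interval independent of $\ell$, such that
\[
\|u\|=1,\qquad \|(P-(\omega^\sharp)^2)u\|\leq e^{-\ell/C}.
\]
As usual, quasinormal modes are counted with multiplicity (Section
\ref{sect:green}).

\medskip
\noindent
{\bf Main Theorem.} {\em Let $p=\ell-1+d/2$, and suppose that
\[
1<A<\left(1+\frac{d-2}{d}\left(\frac{2}{\mu d}\right)^{\frac{2}{d-2}}\right)^{1/2}.
\]
There are constants $\ell_0,C,\sigma>0$, depending only on $A,d,\mu,\nu$, such
that the following holds for $\ell\geq\ell_0$.
\begin{enumerate}\itemsep6pt
\item There are quasimodes $(u_{n,\ell},\omega^\sharp_{n,\ell})$,
$0\leq n<m(\ell)$, with $1\leq m(\ell)\leq C\ell$ and with strictly increasing
frequencies $\omega^\sharp_{n,\ell}\in p[1,A]$.

\item List the quasinormal modes of angular momentum $\ell$ in the half-strip
$\{\Re\omega>0,\ |\Im\omega|\leq\sigma\}$ by increasing real part as
$\omega_{0,\ell},\omega_{1,\ell},\ldots$. The list has at least $m(\ell)$
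entries, and
\[
|\omega_{n,\ell}-\omega^\sharp_{n,\ell}|\leq e^{-\ell/C},\qquad 0\leq n<m(\ell).
\]
Any further entry has real part greater than $Ap-e^{-\ell/C}$.
\end{enumerate}
Moreover, for each fixed $n\geq0$ there is an asymptotic expansion
\[
\Re\omega_{n,\ell}\sim\ell+(2n+\nu+d/2)+\sum_{j\geq1}c_{n,j}\,\ell^{-j/2},
\qquad \ell\to\infty,
\]
in which $c_{n,j}=0$ for $j<d-2$ and
\begin{equation}\label{eq:coefficient}
c_{n,d-2}=-\frac{\mu\,n!}{2\,\Gamma(n+\nu+1)}
\int_0^\infty t^{\nu+d/2}e^{-t}L_n^{(\nu)}(t)^2\,dt<0.
\end{equation}
In particular, $c_{n,1}\neq0$ if $d=3$; $c_{n,1}=0\neq c_{n,2}$ if $d=4$; and
$c_{n,1}=c_{n,2}=0$ if $d\geq5$.}

\medskip

Here $L_n^{(\nu)}$ is the Laguerre polynomial. The frequencies
$\omega^\sharp_{n,\ell}$ are those of \cite{Ga1}: they come from placing a
Dirichlet wall at the top of the potential barrier. The exponentially small
term at the end of (2) allows for such a frequency lying just beyond $Ap$. The
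theorem contains that of \cite{Ga1}, and adds that the correspondence is
exhaustive in a strip of fixed width and that the first nonzero coefficient is
$c_{n,d-2}$ for all $d$.

The idea of the proof is as follows. Let $\phi$ be the solution that satisfies
the boundary condition at conformal infinity, and $\psi$ the solution that is
outgoing at the horizon. Inside the barrier, $|\phi|^2$ and $|\psi|^2$ are
convex. At the top of the barrier $|\phi|^2$ is increasing unless $\omega$ is
exponentially close to some $\omega^\sharp_{n,\ell}$, since otherwise $\phi$
could be cut off to a quasimode. At the same point $|\psi|^2$ is always
decreasing, by a one-line monotonicity formula. So $\phi'/\phi-\psi'/\psi$ has
positive real part away from the $\omega^\sharp_{n,\ell}$, and near them it has
as many zeros as poles. Its zeros are the resonances and its poles are the
$\omega^\sharp_{n,\ell}$. For the coefficients we compare with pure AdS, whose
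frequencies are known exactly, so no matrix element has to be evaluated.

The ingredients have a long history. Comparison with a Dirichlet problem is the
classical approach to shape resonances \cite{AH}, \cite{CDKS}, and logarithmic
derivatives in a barrier were used to compare bound and antibound states by
Bindel--Zworski \cite{BZ} and Dyatlov--Ghosh \cite{DG}. The monotone quantity
in Proposition \ref{prop:outgoing} is of Sonin--P\'olya type
\cite[Section 7.31]{Sz}. We apply it to the form of the equation used by
Horowitz--Hubeny \cite{HH}, where it is a separated version of the red-shift
estimate \cite{DR}, \cite{Wa}. Section \ref{sect:expansion} is the standard
harmonic approximation, as in \cite{Ga1}, with the localization argument of
Simon \cite{Si}. The power $\ell^{-(d-2)/2}$ was found numerically by Dias et
al.\ \cite{DHMS}, and its coefficient has been computed by formal perturbation
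theory around pure AdS \cite{FKW}, \cite{KSS}.

Quasimodes were constructed independently, and for Kerr--AdS, by
Holzegel--Smulevici \cite{HS}. Gannot \cite{Ga2} deduced the existence of
quasinormal modes in that setting, again by the method of \cite{TZ}. Modes with
a Dirichlet wall also underlie the recent work of Kehle--Moschidis \cite{KM} on
weak turbulence. Our argument is one-dimensional, and does not replace the
general theory for problems that do not separate.

\section{Black holes in Anti-de Sitter spacetime}

\subsection{Reduction to the Schr\"odinger equation}\label{sect:reduction}

Let $z=\int_r^\infty f(s)^{-1}ds$ be the Regge--Wheeler coordinate. Conformal
infinity is at $z=0$ and the horizon at $z=\infty$. If $Y_\ell$ is a spherical
harmonic of degree $\ell$, then $\Psi=r^{(1-d)/2}e^{-i\omega t}Y_\ell\,u(z)$
solves the Klein--Gordon equation exactly when
\begin{equation}\label{eq:ode}
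-u''+Vu=\omega^2u,
\end{equation}
where
\[
V=f\left(\frac{\ell(\ell+d-2)}{r^2}+m^2+\frac{(d-1)\partial_rf}{2r}
+\frac{(d-1)(d-3)f}{4r^2}\right).
\]
It is convenient to express $V$ through $x=1/r$. Setting
\[
V_0=1+x^2-\mu x^d,\qquad
q=\frac{\nu^2-\frac14}{x^2}-\frac14+\frac{\mu(d-1)^2}{4}x^{d-2},
\]
we have
\begin{equation}\label{eq:V}
V=(p^2+q)V_0,\qquad \frac{dx}{dz}=V_0,\qquad x(0)=0.
\end{equation}
As $z\to\infty$, $x$ increases to $x_+=1/r_+$, which is a simple root of $V_0$.

A hat will denote the corresponding object for pure AdS, that is, for $\mu=0$.
In that case $x=\tan z$ and
\[
\widehat V_0=\frac1{\cos^2z},\qquad
\widehat V=\frac{\nu^2-\frac14}{\sin^2z}+\frac{p^2-\frac14}{\cos^2z},
\qquad 0<z<\frac\pi2.
\]

\subsection{Analysis of the effective potential}\label{sect:potential}

Define $W$, which does not depend on $p$, by
\[
V=(\nu^2-\tfrac14)z^{-2}+p^2V_0+W.
\]

\begin{lem}\label{lem:origin}
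The functions $V_0$ and $W$ are analytic and bounded on $[0,\infty)$. As
$z\to0$,
\[
V_0=\widehat V_0-\mu z^d+O(z^{d+1})=1+z^2+O(z^3),\qquad
W=\widehat W+O(z^{d-2}).
\]
\end{lem}
\begin{proof}
By \eqref{eq:V}, $x$ is analytic at $z=0$ and $(\arctan x)'=1+O(z^d)$. Hence
$x=\tan z+O(z^{d+1})$. This gives the expansion of $V_0$, as well as
$V_0x^{-2}=\sin^{-2}z+O(z^{d-2})$. The claims about
$W=qV_0-(\nu^2-\frac14)z^{-2}$ follow.
\end{proof}

Since $\partial_xV_0=2x-\mu dx^{d-1}$, the function $V_0$ increases from $1$
up to the point $\zm$ where $x^{d-2}=2/(\mu d)$, and then decreases to $0$. The
hypothesis on $A$ says that $1<A^2<V_0(\zm)$. We can therefore fix $A_1>A$ and
\[
0<a<\zm<b_1<b_2\quad\text{such that}\quad V_0>A_1^2\ \text{ on }[a,b_2].
\]
From now on $p$ is assumed to be sufficiently large, and constants are
independent of $p$.

\begin{lem}\label{lem:potential}
There exist $\kappa,\sigma>0$ such that
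\begin{align}
V_0&\geq1+\kappa^2z^2 &&\text{on }[0,\zm],\label{eq:well}\\
2(V-A_1^2p^2)&\geq\kappa^2p^2 &&\text{on }[a,b_2],\label{eq:barrier}\\
V>0,\quad -V'/V&\geq5\sigma &&\text{on }[b_1,\infty).\label{eq:redshift}
\end{align}
\end{lem}
\begin{proof}
The first bound holds because $V_0=1+z^2+O(z^3)$ and $V_0>1$ on $(0,\zm]$, and
the second because $V=p^2V_0+O(1)$ on $[a,b_2]$. On the compact interval
$x(b_1)\leq x\leq x_+$ the function $q$ is smooth and $\partial_xV_0<0$. There
\eqref{eq:V} gives $V'/V=\partial_xV_0+O(p^{-2})$, which proves the third.
\end{proof}

We will work in the region
\[
\mathcal R=\{\omega:\ 0<\Re\omega\leq A_1p,\ |\Im\omega|\leq\sigma\},
\]
and all estimates will be uniform for $\omega\in\mathcal R$.

\section{Quasimodes}

\subsection{Self-adjoint realizations}\label{sect:selfadjoint}

Every Schr\"odinger operator below is the Friedrichs extension from
$C_c^\infty$ of an open interval. Its min-max values may thus be computed with
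such test functions. We use the following classical facts.
\begin{enumerate}\itemsep6pt
\item[(a)] $B=-\partial_z^2+(\nu^2-\frac14)z^{-2}$ is nonnegative, by Hardy's
inequality. If a potential differs from $(\nu^2-\frac14)z^{-2}$ by a bounded
function near $0$, the Friedrichs boundary condition there is
$z^{\nu-1/2}u\to0$. At a regular endpoint it is $u=0$. See \cite{NZ}.

\item[(b)] The operator $Q_0=B+y^2$ on $L^2((0,\infty)_y)$ has an orthonormal
basis of real eigenfunctions $\widetilde u_n$, proportional to
$y^{\nu+1/2}e^{-y^2/2}L_n^{(\nu)}(y^2)$, with eigenvalues
$E_n=2(2n+1+\nu)$, $n\geq0$. See \cite[(5.1.2), Theorem 5.7.1]{Sz}.

\item[(c)] The operator $\widehat P=-\partial_z^2+\widehat V$ on
$L^2(0,\pi/2)$ has an orthogonal basis of eigenfunctions
$(\sin z)^{\nu+1/2}(\cos z)^{p+1/2}P_n^{(\nu,p)}(\cos2z)$, where
$P_n^{(\nu,p)}$ is the Jacobi polynomial, with eigenvalues $(p+E_n/2)^2$. See
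\cite[(4.24.2), Theorem 3.1.5]{Sz}.
\end{enumerate}

Let $P$ be $-\partial_z^2+V$ on $(0,\infty)$, and let the \emph{reference
operator} $P^\sharp$ be the same expression on $(0,\zm)$. The method of
Frobenius gives a solution
\[
\phi(z,\omega)=z^{\nu+1/2}(1+O(z^2))
\]
of \eqref{eq:ode} which is entire in $\omega$ and real for real $\omega$. Up to
a factor, it is the only solution that satisfies the boundary condition at $0$.

Put $\eps=p^{-1/2}$ and $z=\eps y$. Then $p^{-1}(P^\sharp-p^2)$ is unitarily
equivalent to the operator $Q_\eps=B+U$ on $(0,\zm/\eps)$, where
\begin{equation}\label{eq:U}
U=\eps^{-2}(V_0(\eps y)-1)+\eps^2W(\eps y)\geq\kappa^2y^2-C\eps^2
\end{equation}
by \eqref{eq:well}.

\begin{lem}\label{lem:reference}
The spectrum of $P^\sharp$ consists of simple eigenvalues
$(\omega_n^\sharp)^2$, where $p<\omega_0^\sharp<\omega_1^\sharp<\cdots$, and
only $O(p)$ of the $\omega_n^\sharp$ are at most $A_1p$. The $\omega_n^\sharp$
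are precisely the zeros of $\phi(\zm,\omega)$ in $\{\Re\omega>0\}$, and these
zeros are simple.
\end{lem}
\begin{proof}
By scaling, $B+\kappa^2y^2$ has eigenvalues $\kappa E_n$. So \eqref{eq:U} and
the min-max principle show that $P^\sharp$ has discrete spectrum, with
\[
(\omega_n^\sharp)^2\geq p^2+\kappa E_np-C.
\]
This gives both bounds. Eigenfunctions are multiples of $\phi$, so the
eigenvalues are simple and correspond to the zeros of $\phi(\zm,\omega)$.
Finally, $\dot\phi=\partial_\omega\phi$ satisfies
$(\dot\phi\phi'-\phi\dot\phi')'=2\omega\phi^2$. At $\omega=\omega_n^\sharp$
this yields $\dot\phi(\zm)\phi'(\zm)=2\omega\int_0^{\zm}\phi^2\,dz>0$.
\end{proof}

\subsection{Convexity in the barrier}\label{sect:convexity}

The following is the only tunneling estimate that we need.

\begin{lem}\label{lem:convex}
Let $u$ solve \eqref{eq:ode} with $\omega\in\mathcal R$, and let $\rho=|u|^2$.
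Then
\begin{equation}\label{eq:convex}
\rho''\geq2|u'|^2+\kappa^2p^2\rho\quad\text{on }[a,b_2].
\end{equation}
If $s,t\in[a,b_2]$ and $(t-s)\rho'(s)\geq0$, then
$\rho(t)\geq\rho(s)\cosh(\kappa p(t-s))$.
\end{lem}
\begin{proof}
We have $\rho''=2|u'|^2+2(V-\Re\omega^2)\rho$ and $\Re\omega^2\leq A_1^2p^2$,
so \eqref{eq:convex} follows from \eqref{eq:barrier}. Let
$c(z)=\cosh(\kappa p(z-s))$. Then $\rho'c-\rho c'$ is nondecreasing and equals
$\rho'(s)$ at $z=s$. Hence $\rho/c$ does not decrease as $z$ moves from $s$ to
$t$.
\end{proof}

\subsection{Asymptotic expansion for low lying quasimodes}\label{sect:expansion}

Let $\Lambda_n=p^{-1}((\omega_n^\sharp)^2-p^2)$ be the eigenvalues of $Q_\eps$.
By Lemma \ref{lem:origin} and Taylor's formula there are polynomials $U_j$ such
that, for every $N\geq0$,
\begin{equation}\label{eq:taylor}
U=y^2+\sum_{j=1}^N\eps^jU_j(y)+O\big(\eps^{N+1}(1+y)^{N+3}\big),
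\qquad 0\leq\eps y\leq\zm.
\end{equation}

\begin{prop}\label{prop:expansion}
For fixed $n$ we have $\Lambda_n\sim\sum_{j\geq0}E_{n,j}\eps^j$ as $\eps\to0$.
Here $E_{n,0}=E_n$, $v_0=\widetilde u_n$, and for $j\geq1$ the numbers
$E_{n,j}$ and the functions $v_j\perp v_0$ are defined by
\begin{equation}\label{eq:RS}
E_{n,j}=\sum_{i=1}^j\langle U_iv_{j-i},v_0\rangle,\qquad
(Q_0-E_n)v_j=\sum_{i=1}^j(E_{n,i}-U_i)v_{j-i}.
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: the recursion.} Suppose that $v_0,\ldots,v_{j-1}$ are real and
decay faster than any power of $y$ at infinity. Then so does the right-hand
side $F_j$ of the second equation in \eqref{eq:RS}. The first equation says
that $F_j\perp v_0$, so there is a unique $v_j\perp v_0$ in the domain of
$Q_0$ that solves the second.

To see that $v_j$ decays rapidly, write the equation as $-v_j''+Hv_j=F_j$, with
$H=y^2+O(1)$ at infinity. Given $K\geq1$, take $Y$ so large that
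$H\geq1+K(K+1)y^{-2}$ on $[Y,\infty)$. For large $M$, both functions
$s=My^{-K}\pm v_j$ satisfy $s(Y)\geq0$ and $s''\leq Hs$ on $[Y,\infty)$. If $s$
took a negative value there, then $s<0$ and $s'<0$ at some point. From that
point on $s$ would be concave and decreasing, which is impossible since
$s\in L^2(Y,\infty)$. Thus $|v_j|\leq My^{-K}$. By the equation $v_j''$ decays
rapidly too, and then so does $v_j'$, by Taylor's formula.

\emph{Step 2: approximate eigenfunctions.} Fix a smooth function $\theta(z)$
that equals $1$ near $0$ and vanishes for $z\geq\frac12\min(\zm,1)$. The
function $v=\theta(\eps y)\sum_{j=0}^N\eps^jv_j$ lies in the domain of
$Q_\eps$, and $\|v\|=1+O(\eps)$. By \eqref{eq:taylor}, \eqref{eq:RS} and
Step~1,
\[
\Big\|\Big(Q_\eps-\sum_{j=0}^NE_{n,j}\eps^j\Big)v\Big\|=O(\eps^{N+1}).
\]
By the spectral theorem, some eigenvalue $\Lambda_k$ lies within
$O(\eps^{N+1})$ of $\sum_{j=0}^NE_{n,j}\eps^j$.

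\emph{Step 3: $k=n$.} Choose smooth $\chi_1,\chi_2$ with
$\chi_1^2+\chi_2^2=1$ and $\chi_i'=O(\eps^{1/4})$, supported in
$\{y\leq2\eps^{-1/4}\}$ and $\{y\geq\eps^{-1/4}\}$ respectively. On the first
set $U\geq y^2-C\eps^{1/4}$ by \eqref{eq:taylor}, and on the second $U\geq E_n$
by \eqref{eq:U}. For a test function $u$ we get
\begin{align*}
\langle Q_\eps u,u\rangle
&=\sum_{i=1,2}\big(\langle Q_\eps\chi_iu,\chi_iu\rangle-\|\chi_i'u\|^2\big)\\
&\geq\langle Q_0\chi_1u,\chi_1u\rangle+E_n\|\chi_2u\|^2-C\eps^{1/4}\|u\|^2.
\end{align*}
Under the $n$ linear conditions
$\chi_1u\perp\widetilde u_0,\ldots,\widetilde u_{n-1}$ this is at least
$(E_n-C\eps^{1/4})\|u\|^2$. Hence $\Lambda_n\geq E_n-o(1)$ for each $n$.
Applied to $n+1$, this shows that $k\leq n$. Step~2 also provides eigenvalues
close to each of $E_0,\ldots,E_{n-1}$, so $k\geq n$.
\end{proof}

\subsection{Construction of quasimodes}\label{sect:quasimodes}

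Let $\tau=(\zm-a)/4$ and $a_j=a+j\tau$. Fix a smooth function $\chi$ that
equals $1$ on $[0,a_3]$ and vanishes near $[\zm,\infty)$.

\begin{theo}\label{thm:quasimodes}
There exists $\alpha>0$ with the following property. Suppose that
$\omega\in\mathcal R$ and that $\rho=|\phi(\cdot,\omega)|^2$ satisfies
$\rho'(\zm)\leq0$. Then
\[
\|(P-\omega^2)\chi\phi\|\leq e^{-\alpha p}\|\chi\phi\|,
\]
and $|\omega-\omega_n^\sharp|\leq e^{-\alpha p}$ for some $n$.
\end{theo}
\begin{proof}
By Lemma \ref{lem:convex}, $\rho$ is convex on $[a,\zm]$, and hence
nonincreasing there. Using in turn \eqref{eq:convex}, convexity, the second
part of Lemma \ref{lem:convex}, and monotonicity, we find
\begin{align*}
\int_{a_3}^{\zm}\big(2|\phi'|^2+\kappa^2p^2|\phi|^2\big)\,dz
&\leq-\rho'(a_3)\leq\frac{\rho(a_2)}{\tau}\\
&\leq\frac{\rho(a_1)}{\tau\cosh(\kappa p\tau)}
\leq\frac{\|\chi\phi\|^2}{\tau^2\cosh(\kappa p\tau)}.
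\end{align*}
The first claim follows, since $(P-\omega^2)\chi\phi=-2\chi'\phi'-\chi''\phi$
is supported in $[a_3,\zm]$. The function $\chi\phi$ is also in the domain of
$P^\sharp$. So the spectral theorem gives
$|\omega^2-(\omega_n^\sharp)^2|\leq e^{-\alpha p}$ for some $n$, and it remains
to divide by $|\omega+\omega_n^\sharp|\geq1$.
\end{proof}

Let $m(\ell)$ be the number of $n$ with $\omega_n^\sharp\leq Ap$. At these
frequencies $\phi(\zm)=0$, so $\rho'(\zm)=0$ and
$(\chi\phi/\|\chi\phi\|,\omega_n^\sharp)$ is a quasimode. Lemma
\ref{lem:reference} gives $m(\ell)=O(\ell)$. Proposition \ref{prop:expansion}
gives $\omega_0^\sharp=p+O(1)$, so $m(\ell)\geq1$. This proves part (1) of the
Main Theorem.

\section{Existence of resonances}

\subsection{The Green function}\label{sect:green}

The function $e^{i\omega z}w$ solves \eqref{eq:ode} exactly when
\begin{equation}\label{eq:w}
w''+2i\omega w'=Vw.
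\end{equation}
In the variable $x$ this reads
$\partial_x(V_0\partial_xw)+2i\omega\partial_xw=(p^2+q)w$. The horizon $x=x_+$
is a regular singular point with exponents $0$ and $2i\omega/\gamma$, where
$\gamma=-\partial_xV_0(x_+)>0$. For $\Re\omega>0$ the second exponent is not an
integer. The method of Frobenius therefore gives a solution $w$ that is
analytic in $x$ at $x_+$, equals $1$ there, and is holomorphic in $\omega$.
Define the outgoing solution and the Wronskian by
\[
\psi=e^{i\omega z}w,\qquad F(\omega)=\phi'\psi-\phi\psi'.
\]

If also $\Im\omega>0$, then $\psi$ is square integrable at infinity, and the
resolvent $(P-\omega^2)^{-1}$ has kernel
\[
F(\omega)^{-1}\,\phi(\min(z,z'),\omega)\,\psi(\max(z,z'),\omega).
\]
This formula continues the Green function meromorphically to
$\{\Re\omega>0\}$. Neither $\phi$ nor $\psi$ vanishes identically for any such
$\omega$. The quasinormal modes there are thus the zeros of $F$, and the
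multiplicity of each, the order of the pole, is the order of the zero.

\subsection{The outgoing solution}

Beyond the barrier the potential decreases at a definite rate, by
\eqref{eq:redshift}. This is enough to control $\psi$ throughout $\mathcal R$.

\begin{prop}\label{prop:outgoing}
For every $\omega\in\mathcal R$, the function $\rho=|\psi(\cdot,\omega)|^2$
satisfies $\rho'(\zm)<0$. In particular $\psi(\zm,\omega)\neq0$.
\end{prop}
\begin{proof}
Equation \eqref{eq:w} gives $(|w'|^2)'=V(|w|^2)'+4(\Im\omega)|w'|^2$. By
\eqref{eq:redshift}, on $[b_1,\infty)$ we therefore have
\[
\left(\frac{|w'|^2}{V}-|w|^2\right)'
=\left(4\Im\omega-\frac{V'}{V}\right)\frac{|w'|^2}{V}
\geq\sigma\frac{|w'|^2}{V}.
\]
As $z\to\infty$, $w\to1$ and $|w'|^2/V=V_0|\partial_xw|^2/(p^2+q)\to0$.
Integrating,
\[
1+\sigma\int_{b_1}^\infty\frac{|w'|^2}{V}\,dz\leq|w(b_1)|^2.
\]
Since $V=O(p^2)$ on $[b_1,b_2]$, Cauchy--Schwarz yields
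$|w(b_2)-w(b_1)|\leq Cp|w(b_1)|$. As $|\Im\omega|\leq\sigma$, it follows that
\[
\rho(b_1)>0,\qquad\rho(b_2)\leq Cp^2\rho(b_1).
\]
If $\rho'(\zm)\geq0$, then $\rho'(b_1)\geq0$ by convexity, and Lemma
\ref{lem:convex} gives $\rho(b_2)\geq\rho(b_1)\cosh(\kappa p(b_2-b_1))$. This
is impossible for large $p$.
\end{proof}

\subsection{Counting resonances}

We can now prove part (2) of the Main Theorem.

\begin{theo}\label{thm:resonances}
Let $\omega_0,\omega_1,\ldots$ be the zeros of $F$ in
$\{\Re\omega>0,\ |\Im\omega|\leq\sigma\}$, listed with multiplicity by
increasing real part. There are at least $m(\ell)$ of them, and
\begin{align*}
|\omega_n-\omega_n^\sharp|&\leq Cpe^{-\alpha p}&&\text{if }n<m(\ell),\\
\Re\omega_n&>Ap-Cpe^{-\alpha p}&&\text{if }n\geq m(\ell).
\end{align*}
\end{theo}
\begin{proof}
Let $\delta=2e^{-\alpha p}$, and let $S$ be the union over $n\geq0$ of the open
squares $\{|\Re\omega-\omega_n^\sharp|<\delta,\ |\Im\omega|<\delta\}$. Evaluate
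$\phi$, $\psi$ and their derivatives at $z=\zm$. For
$\omega\in\mathcal R\setminus S$ we have $(|\phi|^2)'>0$ by Theorem
\ref{thm:quasimodes}, and $(|\psi|^2)'<0$ by Proposition \ref{prop:outgoing}.
Hence $\phi\psi\neq0$ and
\begin{equation}\label{eq:sign}
\Re\frac{F}{\phi\psi}=\Re\frac{\phi'}{\phi}-\Re\frac{\psi'}{\psi}>0
\qquad\text{on }\mathcal R\setminus S.
\end{equation}
In particular all zeros of $F$ in $\mathcal R$ lie in $S$, and the list is well
defined.

The components of $S$ are rectangles lined up along the real axis. Let
$S_1,\ldots,S_J$ be those that meet $\{\Re\omega\leq Ap\}$. Only $O(p)$ of the
$\omega_n^\sharp$ lie below $A_1p$. So each $S_j$ has diameter $O(p\delta)$,
its closure lies in $\mathcal R$, and its boundary lies in
$\mathcal R\setminus S$. By \eqref{eq:sign}, $F/(\phi\psi)$ has winding number
zero along $\partial S_j$. Since $\psi$ has no zeros in $\mathcal R$, the
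argument principle shows that $F$ and $\phi$ have the same number of zeros in
$S_j$. By Lemma \ref{lem:reference}, this is the number of $\omega_n^\sharp$
in $S_j$.

All remaining $\omega_n$ and $\omega_n^\sharp$ lie to the right of every $S_j$
and of the line $\Re\omega=Ap$. Both lists are ordered by real part, so
$\omega_n\in S_j$ if and only if $\omega_n^\sharp\in S_j$. If $n<m(\ell)$, then
$\omega_n^\sharp$ lies in some $S_j$, which gives the first bound. If
$n\geq m(\ell)$ and $\Re\omega_n\leq Ap$, then $\omega_n$ shares some $S_j$
with $\omega_n^\sharp>Ap$, which gives the second.
\end{proof}

\subsection{Restoring the original parameters}

Write $\omega^\sharp_{n,\ell}=\omega_n^\sharp$ and $\omega_{n,\ell}=\omega_n$,
and fix $n$. We have
\[
\omega^\sharp_{n,\ell}=p\,(1+\eps^2\Lambda_n)^{1/2},\qquad
\eps=\ell^{-1/2}\big(1+(d/2-1)\ell^{-1}\big)^{-1/2}.
\]
So Proposition \ref{prop:expansion} gives an asymptotic expansion of
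$\omega^\sharp_{n,\ell}$ in powers of $\ell^{-1/2}$, beginning with the pure
AdS frequency
\[
\widehat\omega=p+E_n/2=\ell+2n+\nu+d/2.
\]
For large $\ell$ we have $n<m(\ell)$, so $\Re\omega_{n,\ell}$ has the same
expansion by Theorem \ref{thm:resonances}. It remains to find the first
correction.

\begin{prop}\label{prop:coefficients}
Let $I_n=\int_0^\infty y^d\,\widetilde u_n(y)^2\,dy$. Then
\[
\omega^\sharp_{n,\ell}=\widehat\omega-\tfrac12\mu I_n\,\eps^{d-2}+O(\eps^{d-1}).
\]
\end{prop}
\begin{proof}
Steps 1 and 2 in the proof of Proposition \ref{prop:expansion} use only the
Taylor expansion of the potential on the support of $\theta$. They apply
unchanged to $\widehat P$, and produce coefficients $\widehat E_{n,j}$ for
which $\sum_{j=0}^N\widehat E_{n,j}\eps^j$ is within $O(\eps^{N+1})$ of the
spectrum of $p^{-1}(\widehat P-p^2)$. By (c), that spectrum is
$\{E_k+\eps^2E_k^2/4:k\geq0\}$. The sum tends to $E_n$, so the point in
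question is the one with $k=n$:
\[
\sum_{j=0}^N\widehat E_{n,j}\eps^j=p^{-1}(\widehat\omega^2-p^2)+O(\eps^{N+1}).
\]
By Lemma \ref{lem:origin} and \eqref{eq:U}, $U_j=\widehat U_j$ for $j<d-2$,
while $U_{d-2}=\widehat U_{d-2}-\mu y^d$. The two recursions \eqref{eq:RS}
therefore agree for $j<d-2$, and $E_{n,d-2}=\widehat E_{n,d-2}-\mu I_n$. Taking
$N=d-2$, we obtain
\[
p^{-1}\big((\omega^\sharp_{n,\ell})^2-\widehat\omega^2\big)
=-\mu I_n\,\eps^{d-2}+O(\eps^{d-1}).
\]
Now divide by $p^{-1}(\omega^\sharp_{n,\ell}+\widehat\omega)=2+O(\eps^2)$.
\end{proof}

Thus $c_{n,j}=0$ for $j<d-2$, and $c_{n,d-2}=-\mu I_n/2<0$. The substitution
$t=y^2$ and the normalization
$\int_0^\infty t^\nu e^{-t}L_n^{(\nu)}(t)^2\,dt=\Gamma(n+\nu+1)/n!$ turn this
into \eqref{eq:coefficient}. The proof of the Main Theorem is complete.

\end{document}
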